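\documentclass[twoside]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rk}{\operatorname{rank}_h}
\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}

\begin{document}

\title{Hyperbolic Rank of Products via the Gauss Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Foertsch and Schroeder that a product of $k$ Hadamard manifolds of pinched negative curvature contains a bilipschitz embedded Hadamard manifold of pinched negative curvature and codimension $k-1$. The curvature is read off from a single Gauss equation in a Lorentzian product, and the curvature bounds of the factors are kept up to an arbitrarily small error. Together with \cite{BS} this gives the additivity of the hyperbolic rank.
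\end{abstract}

\section{Introduction}

Brady and Farb \cite{BF} found a quasi-isometrically embedded hyperbolic space of codimension $k-1$ in every product of $k$ real hyperbolic spaces. It is the set on which Busemann functions of the factors agree. Their result was extended to certain warped products in \cite{F1}, and to all Hadamard manifolds of pinched negative curvature by Foertsch and Schroeder \cite[Theorem 1]{FS1}. We prove this last theorem in the following quantitative form.

\begin{theorem}\label{embedding}
Let $(X_i^{m_i},g_i)$, $i=1,\dots,k$, be Hadamard manifolds with sectional curvature $-b_i^2\le K\le -a_i^2<0$, and let $(X,g_X)$ be their Riemannian product. Put $a:=\min a_i$, $b:=\max b_i$, and let $0<\varepsilon<a^2$. Then there are a smooth Hadamard manifold $(Y,g_Y)$ of dimension $n:=m_1+\dots+m_k-k+1$ with
\[
-b^2-\varepsilon\;\le\;K(Y,g_Y)\;\le\;-a^2+\varepsilon
\]
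and an embedding $j:Y\to X$ such that for all $p,q\in Y$
\begin{equation}\label{bilip}
\frac{1}{1+\varepsilon}\,d_Y(p,q)\;\le\;d_X\big(j(p),j(q)\big)\;\le\;(1+\varepsilon)\sqrt{k}\;d_Y(p,q).
\end{equation}
\end{theorem}

As in \cite{BF,FS1}, the manifold $Y$ is the set where the Busemann functions agree. The proof in \cite{FS1} bounds the intrinsic curvature of the horospheres and the radial, tangential and mixed parts of the curvature tensor of $Y$. It then rescales the height direction by a large factor, so that the negative terms dominate. We instead place $Y$ as a spacelike submanifold in the Lorentzian product
\[
\big(X\times\R,\;g_X-(k-1)\,dt^2\big).
\]
Every term of its Gauss equation already has the right sign, so none of these estimates and no large parameter is needed. Moreover only two derivatives of the Busemann functions enter, which is the regularity provided by \cite{HI}.

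The resulting metric on $Y$ is the Busemann product recently introduced by Foertsch \cite{F2}. The retraction with which we compare distances, and its length estimate, also appear there \cite[Section 3.3]{F2}. The $CAT(-1)$ property of the Busemann product is conjectured in \cite{F2}, and proved when one factor is an exponential warped product. For the Gromov hyperbolicity of $Y$ in a much more general setting see \cite{FS2}. What we add is the Lorentzian curvature computation, Proposition \ref{curvature} below.

Theorem \ref{embedding} gives a lower bound for Gromov's invariant $\rk$ (see \cite{Gr,BS} and Section 3). As in \cite{FS1}, the upper bound of Buyalo and Schroeder \cite{BS} then yields

\begin{theorem}\label{rank}
If $X_1,\dots,X_k$ are Hadamard manifolds of pinched negative curvature, then
\[
\rk(X_1\times\dots\times X_k)\;=\;\sum_{i=1}^k\rk X_i .
\]
\end{theorem}

\section{Proof of Theorem \ref{embedding}}

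Since $Y$ will at first only be of class $C^2$, we begin with the following

\begin{definition}
Let $(M,\bar g)$ be a smooth Lorentzian manifold with curvature tensor $\bar R$. Let $F:Y\to M$ be a spacelike $C^2$ immersion, i.e.\ $F^*\bar g$ is positive definite, and let $\II$ be its second fundamental form. For a tangent plane $\sigma$ of $Y$ with $F^*\bar g$-orthonormal basis $u,v$ we set
\begin{equation}\label{gauss}
K_F(\sigma):=\bar g\big(\bar R(u,v)v,u\big)+\bar g\big(\II(u,u),\II(v,v)\big)-\bar g\big(\II(u,v),\II(u,v)\big),
\end{equation}
where vectors are identified with their images under $dF$.
\end{definition}

For smooth $F$ the Gauss equation \cite[Chapter 4]{ON} states that $K_F$ is the sectional curvature of $F^*\bar g$. The $C^2$ case reduces to the smooth one by a standard approximation.

\begin{lemma}\label{smoothing}
Let $\iota:Y\to M$ be a spacelike $C^2$ immersion with $-b^2\le K_\iota\le -a^2$, and let $h:=\iota^*\bar g$. For every $\varepsilon>0$, the manifold $Y$ carries a compatible smooth structure and a smooth Riemannian metric $g_Y$ with
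\begin{equation}\label{close}
(1+\varepsilon)^{-2}h<g_Y<(1+\varepsilon)^2h
\quad\text{and}\quad
-b^2-\varepsilon<K(Y,g_Y)<-a^2+\varepsilon .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{smoothing}:}\\
We use two theorems of Whitney: every $C^2$ manifold has a compatible smooth structure, and smooth maps between smooth manifolds are dense among the $C^2$ maps in the strong $C^2$ topology \cite[Chapter 2, Theorems 2.9 and 2.6]{Hi}. Fix such a structure on $Y$.

For a spacelike $C^2$ immersion $F$, both $F^*\bar g$ and $K_F$ at a point depend continuously on the $2$-jet of $F$ at that point. The directions and the planes at a point form compact sets. Hence the inequalities (\ref{close}), with $F^*\bar g$ and $K_F$ in place of $g_Y$ and $K(Y,g_Y)$, define an open set of $2$-jets. The maps with all their $2$-jets in this set form a strong $C^2$ neighbourhood of $\iota$. Choose a smooth $F$ in it and put $g_Y:=F^*\bar g$.
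\qed

We now construct $Y$. For $k=1$ take $Y=X_1$; so let $k\ge2$. Choose a Busemann function $f_i$ on each $X_i$ and put
\[
P_i:=g_i-df_i^2,\qquad A_i:=\Hess f_i .
\]
By \cite[Sections 2 and 3]{HI}, $f_i$ is of class $C^2$, $|\grad f_i|\equiv1$, and the Hessian comparison
\begin{equation}\label{hessian}
0\;\le\;aP_i\;\le\;A_i\;\le\;bP_i
\end{equation}
holds in the sense of quadratic forms. Functions and forms on the factors keep their names when pulled back to a product. Let
\[
M:=X\times\R,\qquad \bar g:=g_1+\dots+g_k-(k-1)\,dt^2,
\]
\[
Y:=\big\{(x_1,\dots,x_k,t)\in M\;\big|\;f_1(x_1)=\dots=f_k(x_k)=t\big\}.
\]
The $k$ functions $f_i-t$ have independent differentials, so $Y$ is a $C^2$ submanifold of dimension $n$. Let $\iota:Y\to M$ be the inclusion. The projection $j:Y\to X$ is a $C^2$ embedding onto the closed set $\{f_1=\dots=f_k\}$. On $TY$ we have $g_i=dt^2+P_i$, and therefore
\begin{equation}\label{metric}
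h:=\iota^*\bar g=dt^2+\sum_iP_i,\qquad j^*g_X=k\,dt^2+\sum_iP_i\;\le\;k\,h .
\end{equation}
In particular $\iota$ is spacelike.

\begin{proposition}\label{curvature}
We have $-b^2\le K_\iota\le -a^2$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{curvature}:}\\
Fix a tangent plane $\sigma$ of $Y$ with $h$-orthonormal basis $u,v$. For symmetric bilinear forms $A,B$ on $\sigma$ consider the polarized determinant
\[
D(A,B):=\tfrac12\big(A(u,u)B(v,v)+A(v,v)B(u,u)\big)-A(u,v)B(u,v).
\]
It is symmetric and bilinear, and $D(A,A)=\det A$. If $A,B\ge0$, then $D(A,B)\ge0$ by the inequality of arithmetic and geometric means. Thus $D$ is monotone in each argument on positive semidefinite forms.

The normal space of $Y$ is spanned by the $\bar g$-gradients
\[
\nu_i=\grad f_i+\tfrac1{k-1}\,\partial_t
\]
of the functions $f_i-t$. Their Gram matrix is $\big(\delta_{il}-\frac1{k-1}\big)$, and its inverse is $(\delta_{il}-1)$. Hence all normal vectors $\xi,\eta$ satisfy
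\[
\bar g(\xi,\eta)=-\sum_{i\ne l}\bar g(\xi,\nu_i)\,\bar g(\eta,\nu_l),
\]
where the sum runs over ordered pairs. Since $f_i-t$ vanishes on $Y$ and has Hessian $A_i$, we have $\bar g(\II(\cdot,\cdot),\nu_i)=-A_i$ on $TY$. So (\ref{gauss}) becomes
\begin{equation}\label{key}
-K_\iota(\sigma)\;=\;\sum_i\kappa_i\,D(g_i,g_i)\;+\;\sum_{i\ne l}D(A_i,A_l).
\end{equation}
Here $D(g_i,g_i)=|u_i\wedge v_i|^2$ for the components $u_i,v_i\in TX_i$ of $u,v$, and $-\kappa_i\in[-b^2,-a^2]$ is the curvature of the plane they span. (If they are linearly dependent, take $\kappa_i=a^2$.)

By (\ref{hessian}) and monotonicity, the right hand side of (\ref{key}) lies between $a^2S$ and $b^2S$, where
\[
S:=\sum_iD(dt^2+P_i,\,dt^2+P_i)+\sum_{i\ne l}D(P_i,P_l).
\]
As $D(dt^2,dt^2)=0$, expanding gives
\[
S=2\sum_iD(dt^2,P_i)+\sum_{i,l}D(P_i,P_l)=D(h,h)=1 .
\]
\qed

Lemma \ref{smoothing} now provides a smooth metric $g_Y$ on $Y$ with the required curvature bounds. The right hand inequality in (\ref{bilip}) follows from (\ref{close}) and (\ref{metric}).

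For the left hand inequality we use horospherical coordinates. The flow $\phi_i^s$ of $\grad f_i$ is complete and of class $C^1$, and $f_i\circ\phi_i^s=f_i+s$. With $N_i:=f_i^{-1}(0)$, the map $(t_i,y_i)\mapsto\phi_i^{t_i}(y_i)$ is thus a $C^1$ diffeomorphism $\R\times N_i\to X_i$. In these coordinates
\[
g_i=dt_i^2+g_i^{t_i},\qquad Y=\R\times N_1\times\dots\times N_k,\qquad h=dt^2+\sum_ig_i^t,
\]
where $g_i^t(w,w):=|d\phi_i^t w|^2$ for $w\in TN_i$. The metrics $g_i^t$ increase with $t$, because
\[
\tfrac{d}{dt}\,|d\phi_i^tw|^2=2A_i(d\phi_i^tw,d\phi_i^tw)\ge0 .
\]
Define a continuous map $\rho:X\to Y$ with $\rho\circ j=\mathrm{id}$ by
\[
\rho\big((t_1,y_1),\dots,(t_k,y_k)\big):=\big(\min_it_i,\;y_1,\dots,y_k\big).
\]
Let $c=\big((t_i,y_i)\big)_i$ be the geodesic segment in $X$ from $j(p)$ to $j(q)$. Then $\gamma:=\rho\circ c$ is a Lipschitz curve from $p$ to $q$. At almost every parameter value, the derivative of $\tau:=\min_it_i$ equals one of the $t_i'$, and there
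\[
h(\gamma',\gamma')=\tau'^2+\sum_ig_i^{\tau}(y_i',y_i')\;\le\;\sum_i\big(t_i'^2+g_i^{t_i}(y_i',y_i')\big)=g_X(c',c').
\]
With (\ref{close}) this gives $d_Y(p,q)\le(1+\varepsilon)\,d_X(j(p),j(q))$, which completes (\ref{bilip}).

Finally, $(Y,g_Y)$ is complete by (\ref{bilip}), since $j(Y)$ is closed in $X$. It is contractible, since $j(Y)$ is a retract of $X$. Hence it is a Hadamard manifold, and Theorem \ref{embedding} is proved.
\qed

Note that $d_Y$ converges pointwise to the complete length metric $d_h$ of $h$ as $\varepsilon\to0$. By the limit theorem \cite[Theorem II.3.9]{BH}, $(Y,d_h)$ is therefore $CAT(-a^2)$. Taking $a=1$, this confirms \cite[Conjecture 1.1]{F2} for Hadamard manifolds of pinched negative curvature.

\section{Proof of Theorem \ref{rank}}

We use the version of Gromov's invariant adopted in \cite{BS}.

\begin{definition}
The hyperbolic rank $\rk X$ of a metric space $X$ is the supremum of the topological dimensions $\dim\partial_\infty Z$, where $Z$ ranges over the complete, locally compact $CAT(-1)$ spaces that embed quasi-isometrically into $X$.
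\end{definition}

Buyalo and Schroeder proved that every product $X$ of $k\ge1$ Hadamard manifolds of dimensions $m_1,\dots,m_k$ satisfies
\begin{equation}\label{upper}
\rk X\;\le\;\sum_{i=1}^k(m_i-1).
\end{equation}
This is \cite[Theorem 1.1]{BS} combined with properties (3) and (4) of the subexponential corank in Section 2 of that paper. It does not depend on Theorem \ref{embedding}, and we quote it just as \cite{FS1} does. Theorem \ref{rank} follows by applying the next lemma to the product and to each single factor.

\begin{lemma}\label{equality}
If the factors have pinched negative curvature, then equality holds in (\ref{upper}).
\end{lemma}

\noindent{\bf Proof of Lemma \ref{equality}:}\\
After rescaling, the manifold $Y$ of Theorem \ref{embedding} is a complete, locally compact $CAT(-1)$ space. It embeds quasi-isometrically into $X$, and its boundary is the sphere $S^{n-1}$. Hence $\rk X\ge n-1=\sum_i(m_i-1)$.
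\qed

\end{document}
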